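\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{question}{Question}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oxi}{\overline\xi}
\newcommand{\oS}{\overline S}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\For}{\operatorname{For}}
\newcommand{\Graph}{\operatorname{Graph}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

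\title{The critical tail for percolation in Poissonian systems of stopped paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Independent continuous paths grow from the points of a planar Poisson process, and each of them stops when it meets the trace of another one. Coupier, Dereudre and Gou\'er\'e proved that all clusters are finite if the model is well defined, if arbitrarily small loops are possible, and if the displacement of a path has a finite second moment at some positive time. They asked whether the moment assumption can be removed. We show that it cannot, and we identify the condition that replaces it. Let $\kappa$ be the mean number of unstopped paths that, within a short time, meet a large ball and move further than its radius. A finite second moment gives $\kappa=0$. We prove that if small loops are possible and $\kappa$ is below an absolute constant, then the model is automatically well defined and does not percolate. We also construct a well defined model, with small loops and finite $\kappa$, which percolates. For rectifiable paths, the critical tail of the length is therefore $r^{-2}$, and at this tail the answer depends on the constant in front.
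\end{abstract}

\tableofcontents

\section{Introduction}

In a stopped germ-grain model, a set grows from each point of a point process until it runs into another set. H\"aggstr\"om and Meester \cite{HM} proved that the clusters are finite when the sets are discs, and the same conclusion has since been obtained for several other shapes. Coupier, Dereudre and Gou\'er\'e \cite{CDG} treated general continuous curves and asked whether a purely local condition always rules out percolation. This article answers their question.

\subsection*{Our model}

We work with the model of \cite{CDG}. The germs form a Poisson process $\xi$ of intensity one in $\R^2$. Each germ $x$ receives an independent continuous path $h_x$, with law $\mu$ and with $h_x(0)=0$. The grain $x$ draws the curve $t\mapsto x+h_x(t)$, and stops for good when it reaches a point that another grain has already drawn. Two grains are adjacent when one of them hits the other, and the model percolates when this graph has an infinite cluster.

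The law $\mu$ is \emph{tempered} when these rules determine the stopping times uniquely. It has the \emph{loop property} when, for every $\alpha>0$, the grains born in a ball of radius $\alpha$ can stop each other by time $\alpha$ and form a circuit around the centre. Precise definitions are in Section \ref{s:model}.

\begin{question}[{\cite[Question 1]{CDG}}]
If $\mu$ is tempered and has the loop property, are all clusters finite?
\end{question}

Write $V_t=\sup_{s\le t}\|h(s)\|$, where $h$ has law $\mu$. The main theorem of \cite{CDG} gives a positive answer when, in addition, $\E[V_t^2]<\infty$ for some $t>0$.

\subsection*{Results}

The answer to the question is negative. Theorem \ref{t:perco} provides a tempered law with the loop property which percolates. Its paths are polygonal, and their total length $L$ satisfies $\P[L>r]\le Cr^{-2}$. In particular, no moment of order $p<2$ can replace the second one.

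Theorem \ref{t:main} shows that this example lies at the threshold. Let $B(r)$ be the closed ball of radius $r$ around the origin, let $|\cdot|$ denote area, and set
\begin{equation}\label{e:kappa}
\kappa(t,r)=\E\Big[\,\big|h([0,t])+B(r)\big|\;;\;V_t>r\Big],
\qquad
\kappa(\mu)=\inf_{t>0}\ \limsup_{r\to\infty}\ \kappa(t,r).
\end{equation}
Thus $\kappa(t,r)$ is the mean number of unstopped paths which, by time $t$, have met a given ball of radius $r$ and moved further than $r$. We prove that if $\mu$ has the loop property and $\kappa(\mu)$ is smaller than an absolute constant, then $\mu$ is tempered and the model does not percolate. This strengthens the theorem of \cite{CDG} in two ways. A finite second moment implies $\kappa(\mu)=0$, but not conversely, and temperedness is now a conclusion rather than an assumption. The example of Theorem \ref{t:perco} has $\kappa(\mu)<\infty$, so only the value of the constant can be improved.

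\subsection*{Comparison with models in the literature}

The lilypond model and the role of descending chains in its construction are studied in \cite{HM,DL}. Line-segment versions were introduced in \cite{DEL}. Absence of percolation was proved for four directions in \cite{Hirsch}, for isotropic segments of constant speed in \cite{CDLS1}, for speeds with super-exponential moments in \cite{CDLS2}, and for speeds with a second moment in \cite{CDG}. To our knowledge, \cite{CDG} was the most general result for curves, and no percolating model with the loop property was known. For line segments, Theorem \ref{t:main} covers speeds with a tail $O(v^{-2})$.

The tail $r^{-2}$ is the scale-invariant one. It is known to be critical for objects that do not interact, such as heavy-tailed ellipses \cite{TU} and scale-invariant soups of curves \cite{NW}; see also \cite{G09}. There, percolation above the threshold comes from supercritical branching. Here each grain has a single successor, so one particular route has to avoid every loop forever.

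\subsection*{Ingredients of the proof}

For Theorem \ref{t:main} we follow the strategy of \cite{CDLS1,CDLS2,CDG}: an infinite chain of successors offers infinitely many places at which a small loop could end it, and this is impossible. From \cite{CDG} we also take the augmented grains, which are stopped only by isolated loops, and the idea that the picture in a window is known up to finitely many scenarios. The multi-scale recursion is of the type used in \cite{G08,G09}. Two further points are needed.
\begin{itemize}
\item The proof in \cite{CDG} shows that, almost surely, no augmented grain crosses a large annulus. Without a second moment we only control a given scale with high probability, and grains may arrive at late times from arbitrarily far away. We control them by a mass transport argument.
\item The same multi-scale statement excludes infinite descending chains. This gives existence and uniqueness with no assumption on the paths at large times.
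\end{itemize}

In the example of Theorem \ref{t:perco}, a grain draws a vertical segment and then moves to the right, and larger grains move earlier. Along a chain of successors, the logarithm of the size is bounded below by a random walk with positive drift. The chain therefore uses earlier and earlier times, at which loops have not yet formed. The sizes are lacunary, and this is what makes the model well defined.

\subsection*{Plan of the paper}

Section \ref{s:model} contains the definitions, the two theorems and some examples. In Section \ref{s:proof} we deduce Theorem \ref{t:main} from Propositions \ref{p:sharp} and \ref{p:good}, which are proved in Sections \ref{s:sharp} and \ref{s:good}. Section \ref{s:perco} proves Theorem \ref{t:perco} and does not depend on Sections \ref{s:proof}--\ref{s:good}. The Appendix proves an existence criterion used for both theorems.

\section{Model and main results}\label{s:model}

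\subsection{Deterministic model}

All balls $B(z,r)$ are closed. Let $\cC$ be the space of continuous maps $h:\R_+\to\R^2$ with $h(0)=0$. A configuration is a family $\oS=\{(x,h_x):x\in S\}$, where $S\subset\R^2$ is locally finite and $h_x\in\cC$. We write $g_x=x+h_x$ and $G_x(t)=g_x([0,t])$, with $G_x(\infty)=g_x(\R_+)$.

Given $\tau:S\to(0,\infty]$, we say that $x$ \textbf{hits} $y\ne x$ at the finite time $t$ if $t\le\tau(x)$ and $g_x(t)\in G_y(t\wedge\tau(y))$. The map $\tau$ is a \textbf{lifetime function} if it has the following two properties.
\begin{itemize}
\item \textbf{Stopping.} If $x$ hits some grain at time $t$, then $\tau(x)=t$.
\item \textbf{Hitting.} If $\tau(x)<\infty$, then $x$ hits some grain at time $\tau(x)$.
\end{itemize}
A finite configuration has exactly one lifetime function, given by a finite algorithm and hence measurable \cite[Reconciliation Lemma]{CDG}.

Let $\tau$ be a lifetime function. The \textbf{trace} of $x$ is $G_x(\tau(x))$. If $\tau(x)<\infty$, its \textbf{tip} is $g_x(\tau(x))$. We say that $x$ \textbf{owns} the points of $g_x([0,\tau(x)))$. The stopping property has two immediate consequences. First, a point has at most one owner (the hard-core property). Second, if $y\neq x$ is at the tip of $x$ at a time $s<\tau(y)$, then $s<\tau(x)$, so that $x$ hits $y$.

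The successor $\suc(x)$ is the owner of the tip of $x$. If there is no tip or no owner, we set $\suc(x)=x$. The forward set $\For(x)$ is the orbit of $x$ under $\suc$.

A \textbf{descending chain} from $x_0$ is a finite or infinite sequence of distinct germs $x_0,x_1,\dots$, together with times
\[
t_0\ge s_1>t_1\ge s_2>t_2\ge\cdots
\qquad\text{such that}\qquad
g_{x_{i-1}}(t_{i-1})=g_{x_i}(s_i)\quad\text{for } i\ge1 .
\]
A finite chain $x_0,\dots,x_k$ ends with the time $s_k$. Given $\sigma:S\to(0,\infty]$, the chain is \emph{below $\sigma$} if $t_0\le\sigma(x_0)$ and $s_i\le\sigma(x_i)$ for all $i\geq1$. The next lemma isolates the usual argument for uniqueness.

\begin{lemma}\label{l:chain}
Let $\tau_1,\tau_2$ be lifetime functions of two sub-configurations $\oS_1,\oS_2$ of $\oS$, and let $x_0\in S_1\cap S_2$ satisfy $\tau_1(x_0)\ne\tau_2(x_0)$. There is a descending chain from $x_0$ which either is infinite or ends at its first germ outside $S_1\cap S_2$. Moreover, $t_i=\tau_1(x_i)\wedge\tau_2(x_i)$ whenever $x_i\in S_1\cap S_2$, and each $s_i$ is at most $\tau_j(x_i)$ for some $j$ with $x_i\in S_j$.
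\end{lemma}

\begin{proof}
Suppose that $t_i=\tau_1(x_i)<\tau_2(x_i)$, the other case being symmetric. The hitting property gives $x_{i+1}\in S_1\setminus\{x_i\}$ and $s_{i+1}\le t_i\wedge\tau_1(x_{i+1})$ with $g_{x_{i+1}}(s_{i+1})=g_{x_i}(t_i)$. If $x_{i+1}\notin S_2$, we stop. Otherwise $\tau_2(x_{i+1})<s_{i+1}$, since $x_i$ is not stopped at time $t_i$ for $\tau_2$, and we continue with $t_{i+1}=\tau_2(x_{i+1})$. The germs are distinct because the $t_i$ decrease strictly.
\end{proof}

\subsection{Model driven by a probability measure $\mu$}

Let $\oxi$ be a Poisson process on $\R^2\times\cC$ with intensity $dx\otimes\mu$, and let $\xi$ be its set of germs. We use the Mecke formula and the ergodicity of $\oxi$ under lattice translations without further comment; see \cite{LP}. As in \cite{CDG}, $\mu$ is \textbf{tempered} if $\oxi$ belongs almost surely to a measurable, translation invariant set of configurations on which the lifetime function exists, is unique, and depends measurably on the configuration.

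\begin{lemma}\label{l:exist}
Let $\oS$ be a configuration, let $\sigma:S\to(0,\infty]$, and let $S_k$ be finite sets increasing to $S$. Assume that
\begin{enumerate}
\item[(i)] every lifetime function of $\oS$, or of one of its restrictions $\oS_k$, is at most $\sigma$;
\item[(ii)] for all $x\in S$ and $T<\infty$, only finitely many germs belong to descending chains from $x$ that are below $\sigma$ and have $t_0\le T$.
\end{enumerate}
Then $\oS$ has a unique lifetime function, which is the limit of those of the $\oS_k$. If the assumptions hold almost surely for $\oxi$, with measurably chosen sets $\xi_k$, then $\mu$ is tempered.
\end{lemma}

The proof is in the Appendix.

\subsection{Absence and presence of percolation}

For tempered $\mu$, let $\Graph(\oxi)$ be the graph on $\xi$ in which two germs are adjacent when one hits the other. It \textbf{percolates} if it has an infinite component.

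Following \cite{CDG}, $\mu$ has the \textbf{loop property} if for every $\alpha>0$ there are $r(\alpha)\in(0,\alpha)$ and an event $\cL(\alpha)$ of positive probability, depending only on the grains born in $B(\alpha)$, on which these grains behave as follows when all others are removed.
\begin{itemize}
\item There are at least two of them, and they can be ordered cyclically so that each hits the next.
\item Their lifetimes are at most $\alpha$.
\item The union of their traces lies in the open annulus between the radii $r(\alpha)$ and $\alpha$, and separates its two boundary circles.
\end{itemize}

Recall $\kappa(\mu)$ from \eqref{e:kappa}.

\begin{theorem}\label{t:main}
There is an absolute constant $c>0$ such that the following holds. If $\mu$ has the loop property and $\kappa(\mu)<c$, then $\mu$ is tempered and, almost surely, $\Graph(\oxi)$ does not percolate.
\end{theorem}

\begin{theorem}\label{t:perco}
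There is a tempered measure $\mu$ with the loop property such that, almost surely, $\Graph(\oxi)$ percolates. Under $\mu$, the total length $L$ of the path satisfies $\P[L>r]\le 5000\,r^{-2}$ for all $r\ge1$, and $\kappa(\mu)<\infty$.
\end{theorem}

\subsection{Examples}\label{s:examples}

\paragraph{Finite second moment.}
We have $\kappa(t,r)\le4\pi\,\E[V_t^2;V_t>r]$. Hence $\kappa(\mu)=0$ if $\E[V_t^2]<\infty$ for some $t>0$, and Theorem \ref{t:main} contains the main theorem of \cite{CDG}.

\paragraph{Rectifiable and rough paths.}
Let $1\le p<2$, and let $W$ be the $p$-variation norm of $h$ on $[0,t]$. For $p=1$ this is the length. Then
\begin{equation}\label{e:pvar}
\kappa(\mu)\le\frac{16\pi}{2-p}\ \limsup_{r\to\infty}\ r^2\,\P[W>r].
\end{equation}
Indeed, $h([0,t])$ is covered by at most $1+(W/r)^p$ balls of radius $r$, and $V_t\le W$. This gives $\kappa(t,r)\le8\pi r^{2-p}\,\E[W^p;W>r]$. If $\P[W>s]\le As^{-2}$ for all $s\ge r$, the last expectation is at most $2Ar^{p-2}/(2-p)$.

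\begin{corollary}
Among laws with the loop property whose length $L_t$ at some time $t>0$ satisfies $\P[L_t>r]\le Ar^{-2}$ for large $r$, percolation is impossible if $A<c/(16\pi)$ and is possible if $A\ge5000$.
\end{corollary}

\paragraph{The line-segment model.}
Let $h(t)=tV(\cos\Theta,\sin\Theta)$, where $V>0$ and $\Theta$ is independent of $V$ and uniform. This law has the loop property \cite[Section 2.4]{CDG}. If $\P[V>v]=O(v^{-2})$, letting $t\to0$ in \eqref{e:pvar} gives $\kappa(\mu)=0$. The model therefore exists and does not percolate, even though $\E[V^2]$ may be infinite.

\paragraph{Dependence on the intensity.}
By scaling, changing the intensity from $1$ to $\lambda$ amounts to multiplying $\kappa(\mu)$ by $\lambda$. So the law of Theorem \ref{t:perco} percolates at intensity $1$ and does not percolate at small intensities.

\medskip
We do not determine the best constant $c$. We also leave open whether, for arbitrary continuous paths, $\kappa(\mu)$ can be replaced in Theorem \ref{t:main} by $\inf_t\limsup_r r^2\,\P[V_t>r]$.

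\section{Proof of Theorem \ref{t:main}}\label{s:proof}

In Sections \ref{s:proof} and \ref{s:sharp} we assume the hypotheses of Theorem \ref{t:main}, with $c$ given by \eqref{e:constants} below.

\subsection{Absence of forward percolation is sufficient}

This reduction is classical; see \cite{CDLS1,CDG}. If $\For(x)$ is finite, it ends in a cycle of $\suc$. The \textbf{sink} of $x$ is the lexicographically smallest tip in this cycle. If the cycle is a single grain that never stops, the sink is its germ.

\begin{lemma}\label{l:forward}
Let $\mu$ be tempered. If almost surely all forward sets are finite, then almost surely $\Graph(\oxi)$ does not percolate.
\end{lemma}

\begin{proof}
Suppose that $x$ hits $y$. If $y$ owns the tip of $x$, then $\suc(x)=y$. Otherwise $x$ and $y$ have the same tip. In that case either $\suc(x)=\suc(y)$, or both are fixed points of $\suc$. In all cases $x$ and $y$ have the same sink, so the sink is constant on each component. By the mass transport principle, the mean number of germs whose sink lies in a given unit square is $1$. Hence all components are finite.
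\end{proof}

\subsection{A forward set has few good points}

Fix a configuration with a lifetime function. A ball $B$ is \textbf{$\alpha$-harmless for $x$} if every grain $y$ whose trace meets $B$, for the first time at $e_y$, satisfies:
\begin{enumerate}
\item[(a)] $e_y>\alpha$, and either $y=x$ or $\tau(y)=\infty$;
\item[(b)] every tip owned by $y$ belongs to $g_y([0,e_y))$.
\end{enumerate}
This property is preserved when $B$ shrinks or $\alpha$ decreases. We call $x$ \textbf{$\alpha$-good} if $B(a,2\alpha)$ is $\alpha$-harmless for $x$ for some point $a=g_x(s)$ with $s<\tau(x)$ rational.

Let $U_\alpha(x_0)$ be the set of $u\in\R^2$ such that, for some $x\in\For(x_0)$, the ball $B(u,\alpha)$ is $\alpha$-harmless for $x$ and the trace of $x$ meets $B(u,r(\alpha))$. Each $\alpha$-good grain of $\For(x_0)$ contributes to $U_\alpha(x_0)$ a ball of radius $r(\alpha)$ centred on its trace.

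\begin{lemma}\label{l:few}
Let $\mu$ be tempered and let $\alpha>0$. Almost surely, $|U_\alpha(x_0)|<\infty$ for every $x_0\in\xi$ whose forward set is infinite.
\end{lemma}

\begin{proof}
\textbf{Step 1: adding a loop.}
Suppose that $\For(x_0)$ is infinite and that $u\in U_\alpha(x_0)$, with $x$ as in the definition. By (a), $B=B(u,\alpha)$ contains no germ. Add in $B$ a configuration of $u+\cL(\alpha)$. Give the new grains the lifetimes they have in isolation, and let $\Gamma$ be the union of their traces. Give each old grain $y$ the lifetime
\[
\tau'(y)=\tau(y)\wedge\inf\{t:g_y(t)\in\Gamma\}.
\]
The trace of $x$ meets $\Gamma$ by the separation property. Grains other than $x$ with a finite lifetime are unchanged. We check that $\tau'$ is a lifetime function.

The stopping property between old grains is preserved when lifetimes decrease. It holds between new grains, and when an old grain hits a new one, by construction. A new grain never hits an old one, because no old trace meets $B$ by time $\alpha$.

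The hitting property is clear for the new grains. It holds for the old grains stopped on $\Gamma$, since they arrive after time $\alpha$. It remains to consider an old grain $z\ne x$ with $\tau(z)<\infty$. If its tip is owned by some $y\ne z$, then by (b) it is still owned and hit. Otherwise $z$ hits a grain $y$ with the same tip. If $y$ were $x$, this tip would be owned by $\suc(x)$, which forces $z=\suc(x)$ and $\suc(z)=z$. This is impossible in an infinite forward set. So $y\ne x$ and $\tau(y)<\infty$, and $y$ is unchanged.

By (b), the orbit of $x_0$ is unchanged until it reaches $x$. The tip of $x$ and the tips of the new grains lie in $\Gamma$, of which no old grain owns a point. So the new forward set of $x_0$ is finite, and its sink lies in $B$.

\textbf{Step 2: resampling.}
Add to $\oxi$ an independent grain at $0$. If $0\in B(u,\alpha)$, then $u\notin U_\alpha(0)$. For any other $u$, resampling the grains born in $B(u,\alpha)$ preserves the law of the configuration. In particular, the resampled configuration almost surely has a unique lifetime function. Step 1 gives
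\[
\P\big[\For(0)\text{ is infinite},\ u\in U_\alpha(0)\big]\;\P[\cL(\alpha)]
\le\P\big[\For(0)\text{ is finite, with sink in }B(u,\alpha)\big].
\]
The integral of the right-hand side over $u$ is at most $\pi\alpha^2$. The Mecke formula concludes the proof.
\end{proof}

\subsection{Two key propositions}

The first proposition concerns augmented lifetimes $\tau^\sharp$, constructed in Section \ref{s:sharp}, and the augmented grains $G^\sharp(x)=G_x(\tau^\sharp(x))$. Given $\ell>0$, a point $z\in\ell\Z^2$ is \textbf{calm} if $G^\sharp(x)\subset B(x,\ell)$ for every $x$ such that $G^\sharp(x)$ meets $B(z,20\ell)$. Given an event $E$, the point $z$ is \textbf{$E$-nice} if it is calm and $\oxi-z\in E$.

\begin{prop}\label{p:sharp}
There are $\ell>0$, $\epsilon_0>0$ and a measurable map $\tau^\sharp:\xi\to(0,\infty]$, covariant under $\ell\Z^2$, with the following properties.
\begin{enumerate}
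\item Assumption (i) of Lemma \ref{l:exist} holds with $\sigma=\tau^\sharp$ and measurably chosen sets $\xi_k$.
\item Let $E$ depend only on the grains born in $B(21\ell)$, and let $\P[E]\ge1-\epsilon_0$. Almost surely, for every $a>0$ there is $b>a$ such that every connected set meeting $B(a)$ and $B(b)^c$ meets both circles $\partial B(z,\ell)$ and $\partial B(z,2\ell)$, for some $E$-nice point $z$ with $B(z,3\ell)\subset B(b)\setminus B(a)$.
\end{enumerate}
\end{prop}

The second proposition is deterministic. Let $\overline X$ be a finite configuration with germs in $B(21\ell)$. A \textbf{calm extension} of $\overline X$ is a pair $(\oS,\tau)$ with the following properties: the grains of $\oS$ born in $B(21\ell)$ are those of $\overline X$; the map $\tau$ is a lifetime function of $\oS$; and every trace that meets $B(20\ell)$ lies within distance $\ell$ of its germ.

\begin{prop}\label{p:good}
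For every $\overline X$ there is $\alpha>0$ such that, in every calm extension of $\overline X$, each grain $x$ with $\suc(x)\ne x$ whose trace meets $B(\ell)$ is $\alpha$-good.
\end{prop}

\subsection{Proof of Theorem \ref{t:main} using Propositions \ref{p:sharp} and \ref{p:good}}

\paragraph{The measure is tempered.}
We check assumption (ii) of Lemma \ref{l:exist} for a fixed integer $T$. Let $K$ be the number of germs in $B(21\ell)$. Let $\omega(\delta)$ be the largest oscillation of one of their paths on a subinterval of $[0,T]$ of length at most $\delta$. Choose $\delta>0$ such that $E=\{K\omega(\delta)<\ell\}$ has probability at least $1-\epsilon_0$.

Consider a finite descending chain from $x$, below $\tau^\sharp$ and with $t_0\le T$. Run $g_{x_1}$ backwards from $s_1$ to $t_1$, then $g_{x_2}$ from $s_2$ to $t_2$, and so on. This gives a continuous curve which starts in $G_x(T)$ and along which time does not increase. Let $z$ be $E$-nice, and consider a portion of the curve that joins $\partial B(z,\ell)$ and $\partial B(z,2\ell)$ inside $B(z,2\ell)$. It uses only grains born in $B(z,21\ell)$, each at most once. Since its diameter is at least $\ell$, time decreases along it by more than $\delta$.

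Choose $a_0$ with $G_x(T)\subset B(a_0)$, and let $a_{i+1}$ be the radius $b$ that Proposition \ref{p:sharp} associates with $a_i$. If the curve left $B(a_j)$, it would contain $j$ disjoint portions as above. So for $j>T/\delta$ it stays in $B(a_j)$, and all the augmented grains of the chain meet $B(a_j)$. An augmented grain that meets $B(a_j)$ either stays in $B(a_{j+1})$ or meets $B(z,\ell)$ for a calm point $z\in B(a_{j+1})$. In both cases its germ lies in $B(a_{j+1}+2\ell)$. This proves (ii), so $\mu$ is tempered and $\tau\le\tau^\sharp$.

\paragraph{There is no percolation.}
Let $E_\alpha$ be the set of configurations $\overline X$ in $B(21\ell)$ such that the following holds for almost every configuration outside this ball: if $0$ is calm, then each grain $x$ with $\suc(x)\neq x$ whose trace meets $B(\ell)$ is $\alpha$-good. This set is measurable by Fubini's theorem. Since $\tau\le\tau^\sharp$, Proposition \ref{p:good} shows that $\P[E_\alpha]\to1$ as $\alpha\to0$. Fix $\alpha$ with $\P[E_\alpha]\ge1-\epsilon_0$.

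Suppose that $\For(x_0)$ is infinite. The union of its traces is connected and unbounded. By Proposition \ref{p:sharp}, it meets $B(z,\ell)$ for infinitely many $E_\alpha$-nice points $z$. Almost surely, each such $z$ provides an $\alpha$-good grain of $\For(x_0)$ whose trace lies in $B(z,3\ell)$. Hence $U_\alpha(x_0)$ contains infinitely many disjoint balls of radius $r(\alpha)$, which contradicts Lemma \ref{l:few}. So all forward sets are finite, and Lemma \ref{l:forward} applies. \qed

\section{Proof of Proposition \ref{p:sharp}: study of the $\sharp$-model}\label{s:sharp}

\subsection{Choice of constants}

Set
\begin{equation}\label{e:constants}
\rho=1000,\qquad N=(50\rho)^2,\qquad \epsilon_0=\frac1{4N^2},\qquad c=\frac1{16N^5}.
\end{equation}
Fix $t_*>0$ with $\limsup_r\kappa(t_*,r)<c$, and write $V(x)=\sup_{s\le t_*}\|h_x(s)\|$. Choose $\ell_0\ge t_*$ so large that $\kappa(t_*,r)\le c$ for all $r\ge\ell_0$, and that with positive probability $\cL(t_*)$ occurs and all its grains satisfy $V(x)\le\ell_0$. A grain is \emph{small} if $V(x)\le\ell_0$, and \emph{large} otherwise.

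Put $\ell_n=\rho^n\ell_0$. A \textbf{site} of level $n\geq0$ is a pair $v=(z,n)$ with centre $z\in\ell_n\Z^2$, and we write $B_v(a)=B(z,a\ell_n)$. The balls $B_v(1)$ of a given level cover the plane. For $n\ge1$, at most $N$ sites of level $n-1$ have their centre in $B_v(21)$. Those with centre in $B_v(2)$ are the \textbf{children} of $v$. A child $v'$ satisfies $B_{v'}(50)\subset B_v(3)$. A connected set \textbf{crosses} $v$ if it meets both $\partial B_v(1)$ and $\partial B_v(2)$.

\subsection{A multi-scale lemma}

\begin{lemma}\label{l:multi}
Let $m\ge0$ and $\epsilon\le\epsilon_0$. To each site $v$ of level at least $m$, attach an event, called a defect, which has probability at most $\epsilon$ and depends only on the grains born in $B_v(50)$. One can declare sites to be \emph{sound}, as a function of the defects, so that each site is sound with probability at least $1-2\epsilon$ and the following holds.

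If a connected set $\gamma$ crosses a sound site $v$ of level $n>m$, then it crosses $2^{n-m}$ sites $w$ of level $m$ whose balls $B_w(3)$ are disjoint and contained in $B_v(2)\setminus B_v(1)$. Each of them descends from $v$ through a line of sites, ends included, that have no defect.
\end{lemma}

\begin{proof}
A site of level $m$ is unsound if it has a defect. A site of higher level is unsound if it has a defect, or if it has two unsound children $v',v''$ with $B_{v'}(50)\cap B_{v''}(50)=\emptyset$. By induction, soundness of $v$ depends only on the grains born in $B_v(50)$. The largest probability $p_n$ that a site of level $n$ is unsound therefore satisfies $p_n\le\epsilon+N^2p_{n-1}^2$. Hence $p_n\le2\epsilon$.

If $\gamma$ crosses $v$, it has points at distances $\frac54\ell_n$, $\frac32\ell_n$ and $\frac74\ell_n$ from the centre of $v$. Each of them lies in $B_{v'}(1)$ for a child $v'$, which $\gamma$ crosses. The three balls $B_{v'}(50)$ are disjoint and contained in $B_v(2)\setminus B_v(1)$. If $v$ is sound, at least two of these children are sound, and we conclude by induction.
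\end{proof}

\subsection{Obstacles and augmented grains}

A site $v$ of level $n$ is \textbf{free} if there is no grain with $V(x)>\ell_n$ and $G_x(t_*)\cap B_v(20)\ne\emptyset$.

For $p\in\R^2$, let $O(p)$ be the event that the small grains born in $B(p,2\ell_0)$ are all born in $B(p,t_*)$ and form a configuration of $p+\cL(t_*)$. Its probability $q$ is positive and does not depend on $p$. A site $w$ of level $0$ \textbf{blocks} $x$ if
\begin{itemize}
\item $w$ is free and $x\notin B_w(3)$;
\item $g_x$ visits $B_w(1)$, and $O(p)$ occurs at the point $p$ of its first visit.
\end{itemize}
Let $\tau^\sharp(x)$ be the earliest of these first visit times over all sites that block $x$, or $\infty$ if there is none. Set $R(x)=\sup\{\|y-x\|:y\in G^\sharp(x)\}$.

A small grain born outside $B_w(3)$ cannot reach $B_w(1)$ by time $t_*$. Neither can a large grain, if $w$ is free. Hence $\tau^\sharp(x)>t_*$ and $R(x)\ge V(x)$.

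\begin{proof}[Proof of Item 1 of Proposition \ref{p:sharp}]
Let $w$ block $x$ at the point $p$, and let $Y=\xi\cap B(p,t_*)$. Since $w$ is free and $O(p)$ occurs, the grains of $Y$ form a configuration of $p+\cL(t_*)$, and no other path meets $B(p,t_*)$ by time $t_*$.

Let $\tau$ be a lifetime function of a sub-configuration containing $Y$ and $x$. On $Y$, it agrees with the lifetime function of $Y$ in isolation. Otherwise Lemma \ref{l:chain} would give a chain ending with a grain outside $Y$ that visits $B(p,t_*)$ by time $t_*$. So the loop around $p$ is complete at time $t_*$. The path $g_x$ meets this loop after time $t_*$ and before reaching $p$. Hence $\tau(x)$ is at most the time of its first visit to $B_w(1)$.

In particular, every lifetime function of $\oxi$ is at most $\tau^\sharp$. Let $\xi_k$ consist of the germs $x\in B(k)$ together with, when $\tau^\sharp(x)<\infty$, the germs in $B(g_x(\tau^\sharp(x)),t_*)$. The added grains have lifetimes at most $t_*<\tau^\sharp$. So the lifetime function of $\oxi_k$ is also at most $\tau^\sharp$.
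\end{proof}

\subsection{Augmented grains rarely cross large annuli}

We first apply Lemma \ref{l:multi} with $m=0$. Sites of level $0$ have no defect. A site $v$ of level $n\ge1$ has a defect if some grain satisfies $\ell_{n-1}<V(x)\le\ell_n$ and $G_x(t_*)\cap B_v(20)\ne\emptyset$. Such a grain is born in $B_v(21)$.

The mean number of grains with $V(x)>\ell_{n-1}$ and $G_x(t_*)\cap B_v(20)\neq\emptyset$ is at most $N\kappa(t_*,\ell_{n-1})\le Nc$. This bounds both the probability of a defect and the probability that $v$ is not free. Call $v$ \textbf{clear} if it is free and sound for these defects. This depends only on the large grains, and
\begin{equation}\label{e:clear}
\P[v\text{ is not clear}]\le3Nc .
\end{equation}
The children of a free site without defect are free. Therefore:
\begin{equation}\label{e:many}
\begin{array}{c}
\text{a connected set that crosses a clear site $v$ of level $n\geq1$ crosses}\\
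\text{$2^n$ free sites $w$ of level $0$, with disjoint balls $B_w(3)\subset B_v(2)$.}
\end{array}
\end{equation}

\begin{lemma}\label{l:late}
Let $\pi_n$ be the probability that a given site of level $n$ is clear and is crossed by some augmented grain. Then $\pi_n\to0$.
\end{lemma}

\begin{proof}
Let $J(x)$ be the number of clear sites of level $n$ crossed by $G^\sharp(x)$. The definitions involved are covariant under $\ell_n\Z^2$, so mass transport gives
\[
\pi_n\le\E\Big[\sum_{x\in\xi\cap[0,\ell_n)^2}J(x)\Big].
\]
By the Mecke formula, we may treat $x$ as an added grain. Condition on its path and on all large grains. This determines the free sites and the clear sites.

Let $u_j$ be the first time at which $G_x(\cdot)$ has crossed at least $j$ clear sites of level $n$. If $J(x)\ge j$, then $u_j<\infty$ and $\tau^\sharp(x)\ge u_j$. Among these $j$ sites, at least $\lceil j/25\rceil$ have centres congruent modulo $5\ell_n$, and so have disjoint balls $B_v(2)$. By \eqref{e:many}, $G_x(u_j)$ crosses $2^n\lceil j/25\rceil$ free sites $w$ of level $0$ with disjoint balls $B_w(3)$. At most one of them has $x\in B_w(3)$, and at most one has its ball $B_w(1)$ first visited at time $u_j$. If $\tau^\sharp(x)\ge u_j$, none of the others blocks $x$.

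The corresponding events $O(p)$ depend on small grains in disjoint balls that do not contain $x$. They are conditionally independent, each with probability $q$. Hence
\[
\pi_n\le\ell_n^2\sum_{j\ge1}(1-q)^{2^n\lceil j/25\rceil-2},
\]
and the right-hand side tends to $0$.
\end{proof}

Call a site $v$ of level $n$ \textbf{calm} if there is no grain with $R(x)>\ell_n$ and $G^\sharp(x)\cap B_v(20)\ne\emptyset$. A calm site is free. If $v$ is not calm, an augmented grain crosses a site of level $n-1$ centred in $B_v(21)$. By \eqref{e:clear}, this has probability at most $N(3Nc+\pi_{n-1})$. So we can fix $m$ such that
\begin{equation}\label{e:calm}
\P[v\text{ is not calm}]\le4N^2c\qquad\text{for all sites of level at least }m.
\end{equation}
We set $\ell=\ell_m$. At level $m$, calmness is then the notion used in Section \ref{s:proof}.

\subsection{Proof of Item 2 of Proposition \ref{p:sharp}}

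We apply Lemma \ref{l:multi} a second time, starting from level $m$. A site $(z,m)$ has a defect if $\oxi-z\notin E$. For a site $v$ of level $n>m$, delete all grains with $V(x)>\ell_n$ and recompute the augmented grains. The site has a defect if, after this, some grain born in $B_v(4)$ has $R(x)>\ell_{n-1}$.

\paragraph{The defects are local.}
For $x\in B_v(4)$, whether $R(x)>\ell_{n-1}$ is decided by the sites $w$ of level $0$ such that $B_w(1)$ meets $B(x,\ell_{n-1})$. These sites satisfy $B_w(20)\subset B_v(5)$. After the deletion, whether they block $x$ depends only on grains born in $B_v(6)$.

\paragraph{The defects are rare.}
Deleting large grains can only create free sites, and it does not affect the events $O(p)$. So it can only decrease $R(x)$. A defect at $v$ therefore implies that some site of level $n-1$ centred in $B_v(21)$ is not calm. By \eqref{e:calm}, this has probability at most $4N^3c=\epsilon_0$.

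\paragraph{The children of a calm site without defect are calm.}
Let $v$ be calm, of level $n>m$, and suppose that a child $v'$ is not calm. Then some grain has $R(x)>\ell_{n-1}$ and $G^\sharp(x)\cap B_v(3)\neq\emptyset$. As $v$ is calm, $V(x)\le R(x)\le\ell_n$. So $x$ is born in $B_v(4)$ and is not deleted. As $v$ is free, the deletion does not change the status of the sites $w$ considered above. Hence $v$ has a defect.

\paragraph{Conclusion.}
Suppose that $(0,n)$ is calm and sound, with $n>m$. All the sites of level $m$ given by Lemma \ref{l:multi} are then calm and without defect, so their centres are $E$-nice. The property in Item 2 thus holds for every $a\le\ell_n$, with $b=2\ell_n$.

The site $(0,n)$ is calm and sound with probability at least $1-2\epsilon_0-4N^2c\ge1/2$. With probability at least $1/2$ this happens for infinitely many $n$, and then the property holds for all $a$. For given $a$ and $b$, the property depends only on which of finitely many points are $E$-nice, so it defines an event. The event that it holds for all $a$ is invariant under $\ell\Z^2$. By ergodicity, it has probability one. \qed

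\section{Proof of Proposition \ref{p:good}: study of good points}\label{s:good}

Fix $\overline X$, and let $K=\#X$, which we may assume to be positive. We show that the lifetimes near the origin take finitely many values over all calm extensions. This is a short form of the scenario and dominant time arguments of \cite[Section 5]{CDG}.

\subsection{Finitely many scenarios}

\begin{lemma}\label{l:finiteT}
For $T<\infty$ and $x\in X\cap B(18\ell)$, the quantity $\tau(x)\wedge T$ takes finitely many values over all calm extensions.
\end{lemma}

\begin{proof}
Partition $[0,T]$ into finitely many intervals on each of which every path of $\overline X$ oscillates by at most $\ell/K$. The \emph{scenario} of an extension records, for each $y\in X$, the interval that contains $\tau(y)\wedge T$. It suffices to show that two extensions with the same scenario give the same value to $\tau(x)\wedge T$.

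If they do not, run the construction of Lemma \ref{l:chain} from $x_0=x$, and write $p_i=g_{x_i}(t_i)$. We have $t_0<T$ and $p_0\in B(19\ell)$. As long as $p_i\in B(20\ell)$, the grain $x_{i+1}$ has a trace meeting $B(20\ell)$ in one of the two extensions. It therefore belongs to $X$, and the construction continues. The times $t_{i+1}$ and $s_{i+1}$ lie between the two values of $\tau(x_{i+1})\wedge T$, hence in the same interval. So $\|p_{i+1}-p_i\|\le\ell/K$. The construction thus runs for at least $K$ steps and produces $K+1$ distinct germs of $X$, which is absurd.
\end{proof}

\begin{lemma}\label{l:finite}
For $x\in X\cap B(16\ell)$, the lifetime $\tau(x)$ takes finitely many values over all calm extensions.
\end{lemma}

\begin{proof}
By Lemma \ref{l:finiteT}, it is enough to bound the finite values of $\tau(x)$. If $\tau(x)<\infty$, then $x$ hits some $y\in X\cap B(18\ell)$. For this $y$, set
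\[
f_y(s)=\inf\{t:g_x(t)\in G_y(t\wedge s)\}.
\]
By the stopping property, $\tau(x)\le f_y(s)$ for all $s\le\tau(y)$, and $\tau(x)=f_y(\tau(y))$. In particular, $f_y$ is finite at some finite time. Fix such a time $s_y$, depending only on the two paths. If $\tau(y)\ge s_y$, then $\tau(x)\le f_y(s_y)$. Otherwise $\tau(y)$ belongs to a finite set by Lemma \ref{l:finiteT}, and so does $\tau(x)=f_y(\tau(y))$.
\end{proof}

\subsection{Proof of Proposition \ref{p:good}}

By Lemma \ref{l:finite}, it is enough to find $\alpha$ for a given grain $x$ and a given vector $(\tau(y))_{y\in X\cap B(16\ell)}$. The trace of $x$ lies in $B(3\ell)$. A grain whose trace meets $B(4\ell)$ is born in $B(5\ell)$, and a grain whose tip lies on such a trace is born in $B(7\ell)$. So the vector determines everything used below. Let $T$ be its largest finite entry.

Choose $s_*\in(0,\tau(x))$ such that $G_x(s_*)$ contains the finitely many tips owned by $x$. The tip of $x$ is owned by another grain, so it does not belong to $G_x(s_*)$. By continuity, there is a rational $s<\tau(x)$ with $a=g_x(s)\notin G_x(s_*)$. The point $a$ is owned by $x$ and is not a tip, so it lies on no other trace. It is therefore at positive distance from the compact set
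\[
H=G_x(s_*)\ \cup\bigcup_{y\in X\cap B(16\ell),\ y\ne x}G_y(\tau(y)\wedge T).
\]
Take $\alpha<s_*$ with $2\alpha<\ell$ and $B(a,2\alpha)\cap H=\emptyset$.

The grain $x$ enters $B(a,2\alpha)$ after time $s_*$, so it satisfies (a) and (b). Any other grain $y$ that enters this ball does so after time $T\geq\tau(x)>\alpha$, and thus has $\tau(y)=\infty$. If $y$ owns the tip of a grain $z$, it visited this tip before $\tau(z)\le T$. So $y$ also satisfies (a) and (b), and $x$ is $\alpha$-good. \qed

\section{Proof of Theorem \ref{t:perco}: study of a percolating model}\label{s:perco}

\subsection{Construction}

Set $M=100$, $\Lambda=500M^2$ and $\eta=\Lambda^{-2}$. Let $1=\theta_0>\theta_1>\cdots>0$ satisfy $\theta_k\le\Lambda^{-k}$. This sequence will be chosen in Section \ref{s:slow}. For $k\ge1$, \textbf{stage $k$} is the time interval $[\theta_k,\theta_{k-1}]$. Note that higher stages come first.

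\paragraph{Fast grains.}
For each $n\ge1$, a grain is fast of \textbf{level} $n$ with probability $M\Lambda^{-2n}$. It rests until stage $n$. During the first half of stage $n$, it moves up by $2\Lambda^n$ and then down by $\Lambda^n$. For each $k=n,n-1,\dots,1$, it moves to the right by $\Lambda^k$ during the second half of stage $k$. It rests at all other times, and the speed is constant within each half-stage. Its path consists of one vertical \textbf{piece}, of stage $n$, and of $n$ horizontal pieces. The horizontal part starts from the midpoint of the vertical piece.

\paragraph{Slow grains.}
With the remaining probability, a grain chooses uniformly one of the four axis directions, moves at speed $\eta$ until time $1$, and then rests. Its path is a single piece.

\paragraph{Length.}
A path of level $n$ has length at most $5\Lambda^n$. Hence $\P[L>r]\le50Mr^{-2}$ for $r\ge1$, and $\kappa(\mu)<\infty$ by \eqref{e:pvar}.

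\paragraph{Loop property.}
Given $\alpha$, set $d=\eta(\alpha\wedge1)/4$. Let $\cL(\alpha)$ be the event that $B(\alpha)$ contains exactly four germs, all slow, placed as follows. One lies within $d/10$ of $(-2d,-d)$ and moves right. The others satisfy the three images of this condition under quarter turns. Each grain crosses the line of its predecessor after travelling at most $1.2d$, and reaches the line of the next grain after travelling between $2.8d$ and $3.2d$. So each hits the next by time $\alpha\wedge1$, and the loop property holds with $r(\alpha)=d/2$.

\medskip
Almost surely, the germs have distinct abscissas, and pieces of different grains meet only by crossing perpendicularly at interior points. We work on this event.

\subsection{The measure is tempered}

\begin{lemma}\label{l:tempered}
Almost surely, for every germ $x$, only finitely many germs belong to descending chains from $x$. Consequently $\mu$ is tempered, and every sub-configuration of $\oxi$ has a unique lifetime function.
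\end{lemma}

\begin{proof}
A chain enters the grain $x_i$ through the piece containing $g_{x_i}(s_i)$. It exits through the piece containing $g_{x_i}(t_i)$, which is the same piece or an earlier one. For the last grain of a finite chain, we take the entry piece as the exit piece. Give weight $\beta=1/(16M)$ to the vertical pieces of fast grains, and weight $1$ to all other pieces.

For a given exit piece, we bound the mean total weight of the possible next exit pieces. The translates of a segment of length $b$ that cross a perpendicular segment of length $b'$ have measure $bb'$. In particular, the mean number of slow grains that meet a given piece of stage $k$ by time $\theta_{k-1}$ is at most
\begin{equation}\label{e:slow}
2\Lambda^k\eta\,\theta_{k-1}\le2/\Lambda .
\end{equation}

\emph{From a horizontal piece of stage $k$.} A fast grain can only be entered, and then exited, through a vertical piece of level $n\ge k$. The mean weight is at most
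\[
\beta\sum_{n\ge k}\Lambda^k\cdot2\Lambda^n\cdot M\Lambda^{-2n}+\frac2\Lambda\le4M\beta+\frac2\Lambda\le\frac12 .
\]

\emph{From a vertical piece of level $n$.} A fast grain can only be entered through a horizontal piece of stage $k>n$. If its level is $m\ge k$, it has $m-k+2$ possible exit pieces. The mean weight is at most
\[
\sum_{k>n}\sum_{m\ge k}2\Lambda^n\cdot\Lambda^k\cdot M\Lambda^{-2m}(m-k+2)+\frac2\Lambda\le\frac{14M}\Lambda\le\frac\beta2 .
\]

\emph{From a slow piece.} The mean weight is at most
\[
\eta\sum_{m\ge1}4\Lambda^m\cdot M\Lambda^{-2m}(m+1)+\eta^2\le\frac12 .
\]

In each case the weight is at least halved. The grains of a chain are distinct, so the multivariate Mecke formula applies. It shows that the mean number of sequences of $j$ grains and exit pieces that start from a given exit piece is at most $2^{-j}/\beta$. This is summable in $j$. We conclude by Lemma \ref{l:exist} with $\sigma=\infty$.
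\end{proof}

\subsection{The fast grains percolate}

In this subsection we remove the slow grains, and we add a grain $x_0$ of level $1$ with abscissa $0$. A horizontal piece of stage $k$ can be stopped only by a vertical piece of level at least $k$. A vertical piece of level $n$ can be stopped only by a horizontal piece of stage greater than $n$.

\begin{prop}\label{p:fast}
With positive probability, $\For(x_0)$ is infinite and, for every $k$, only finitely many of its grains are stopped during stage $k$.
\end{prop}

\begin{proof}
No fast grain moves to the left, so descending chains never move to the right. By Lemma \ref{l:chain}, the part of the traces with abscissa at most $a$ is therefore determined by the grains born at abscissa at most $a$. We treat the abscissa as a time parameter, with the corresponding filtration.

With positive probability, no horizontal piece of stage greater than $1$ crosses the vertical piece of $x_0$, and then $x_0$ completes its vertical move. This depends on grains with negative abscissa, and we condition on it.

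\paragraph{Following the forward set.}
At abscissa $a>0$ we follow a \emph{current} grain of $\For(x_0)$, which is moving horizontally. The first one is $x_0$. Let $Y(a)$ be its height and let $F(a)$ be the horizontal length that it has left to draw. With $\Sigma_k=\Lambda+\dots+\Lambda^k$ and $\Sigma_0=0$, it is in stage $k$ when $F(a)\in(\Sigma_{k-1},\Sigma_k]$.

Suppose that the current grain is stopped in stage $k$ by the vertical piece of a grain $y$. The level $m$ of $y$ is at least $k$. If $y$ completes its vertical move, it becomes the current grain, and $F$ jumps to $\Sigma_m$. Otherwise $y$ is stopped by a horizontal piece of stage greater than $m$. The owner of that piece becomes the current grain, at the same abscissa, and $F$ jumps above $\Sigma_m$. So $F$ decreases at unit speed between jumps, and all its jumps are upwards. The route ends if $F$ reaches $0$.

\begin{claim}\label{c:capture}
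Suppose that the current grain $x$ reaches abscissa $a$ in stage $k$, and that a germ $y$ of level $m\ge k$ lies at abscissa $a$, less than $\Lambda^k$ below it. Then $y$ stops $x$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c:capture}]
The vertical move of $y$ takes place before $x$ arrives. It is enough to show that $y$ reaches the height of $x$. If it does not, it is stopped by a horizontal piece of a grain $z$ of level greater than $m$, at a height within $\Lambda^k$ of that of $x$. Both $x$ and $z$ have drawn their horizontal parts up to abscissa $a$. Both have completed vertical pieces that extend at least $\Lambda^k$ above and below these parts. The vertical piece of the one born further to the right thus crosses the horizontal part of the other, at a point that both own. This contradicts the hard-core property.
\end{proof}

\paragraph{Comparison with a random walk.}
Extend $Y$ by $0$ after the route ends or its jumps accumulate. Replace each fast germ $(a,b)$ with $a>0$ by $(a,b-Y(a-))$, keeping its level. The shift is predictable and preserves Lebesgue measure in $b$, so the shifted process $\Pi$ has the same deterministic compensator as the original one. A point process with a deterministic compensator that is continuous in time is a Poisson process for its filtration \cite[Theorem II.4.8]{JS}. Hence $\Pi$ has the law of the original process, and is independent of the event on which we conditioned.

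Each jump of the route uses a point of $\Pi$ with some level $m$ and with height in $[-2\Lambda^m,0]$. These points occur at the finite rate $\sum_m2M\Lambda^{-m}$, so the jumps do not accumulate.

Define a process $Z$ from $\Pi$ as follows. It starts at $\Sigma_1$, decreases at unit speed, and is killed at $0$. While $Z\in(\Sigma_{k-1},\Sigma_k]$, it jumps to $\Sigma_m$ at each point of $\Pi$ with level $m\in\{k,k+1\}$ and height in $(-\Lambda^k,0)$. Then $F\ge Z$ until $Z$ is killed. Indeed, just before such a jump, the current grain is in a stage $k'\ge k$. If $k'>m$, then already $F>\Sigma_m$. If $k'\le m$, Claim \ref{c:capture} shows that $F$ jumps to at least $\Sigma_m$.

Observe $Z$ when it jumps or reaches one of the values $\Sigma_k$. From $\Sigma_k$, it needs a length $\Lambda^k$ to reach $\Sigma_{k-1}$. Meanwhile it jumps to $\Sigma_k$ at rate $M\Lambda^{-k}$ and to $\Sigma_{k+1}$ at rate $M\Lambda^{-k-2}$. The index $k$ therefore performs a lazy nearest-neighbour random walk, whose probabilities of stepping down and up are
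\[
p_-=e^{-M(1+\Lambda^{-2})}<e^{-100},\qquad p_+=\frac{1-p_-}{1+\Lambda^2}>10^{-14}>p_- .
\]
With positive probability, this walk never reaches $0$ and tends to infinity. Then the route never ends and $F(a)\to\infty$. Each grain has finite length, so $\For(x_0)$ is infinite. Each of its grains is stopped in a stage at least equal to that of the current grain just before the corresponding jump, and this stage tends to infinity.
\end{proof}

\subsection{The slow grains do not interfere}\label{s:slow}

Let $\cG$ be the event of Proposition \ref{p:fast}. Let $\tau^f$ be the lifetime function of the fast grains alone; forward sets still refer to $\tau^f$. Let $\cD$ be the set of pieces of the following two kinds:
\begin{itemize}
\item the pieces that a grain $x\in\For(x_0)$ has started to draw by time $\tau^f(x)$;
\item the pieces that a grain $x_i$ has started to draw by time $s_i$, where $i\geq1$, in a descending chain of fast grains that starts from some $x\in\For(x_0)$ with $t_0\le\tau^f(x)$.
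\end{itemize}
By Lemma \ref{l:tempered}, each $x$ contributes finitely many pieces. Their stages are at least the stage in which $x$ is stopped. So on $\cG$, the number $N_k$ of pieces of stage $k$ in $\cD$ is finite.

Changing the sequence $(\theta_k)$ applies the same increasing time change to all fast grains. Hence neither $\cG$ nor the $N_k$ depend on this sequence. Choose numbers $b_k\ge1$ with $\P[\cG\cap\{N_k>b_k\}]\le2^{-k}$, and then choose the sequence so that $\theta_{k-1}\le(2\Lambda)^{-k}/b_k$ for all $k\ge2$. By the Borel--Cantelli lemma,
\[
\sum_{k\ge1}N_k\cdot2\Lambda^k\eta\,\theta_{k-1}<\infty\qquad\text{almost surely on }\cG .
\]

Call a slow grain \emph{disturbing} if, for some $k$, its path meets a piece of stage $k$ in $\cD$ by time $\theta_{k-1}$. Given the fast grains, the number of disturbing grains is Poisson. As in \eqref{e:slow}, its mean is at most the sum above. So with positive probability, $\cG$ occurs and there is no disturbing grain.

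On this event, the lifetime function $\tau$ of the full model agrees with $\tau^f$ on $\For(x_0)$. Otherwise Lemma \ref{l:chain} would give a descending chain from some $x\in\For(x_0)$, with $t_0\le\tau^f(x)$. By Lemma \ref{l:tempered} this chain is finite, so it consists of fast grains followed by one slow grain, and this slow grain is disturbing.

Each grain of $\For(x_0)$ therefore still hits the next one, and the cluster of $x_0$ is infinite. By the Mecke formula, $\Graph(\oxi)$ percolates with positive probability. By ergodicity, it percolates almost surely. \qed

\section{Appendix}

\subsection*{Proof of Lemma \ref{l:exist}}

\paragraph{Uniqueness.}
By Lemma \ref{l:chain} and (i), two different lifetime functions of $\oS$ would produce an infinite descending chain below $\sigma$. This contradicts (ii).

\paragraph{Existence.}
Let $\tau_k$ be the lifetime function of $\oS_k$, and fix $x$ and $T$. Once $S_k$ contains $x$ and the finitely many germs in (ii), Lemma \ref{l:chain} shows that $\tau_k(x)\wedge T=\tau_{k'}(x)\wedge T$ for all $k'\ge k$. So $\tau_k(x)$ is eventually constant or tends to infinity. Let $\tau(x)\in(0,\infty]$ be its limit.

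If $x$ hits $y$ at time $t$ for $\tau$, the same holds for $\tau_k$ when $k$ is large. Hence $\tau(x)=t$, which is the stopping property.

If $\tau(x)<\infty$, then for large $k$ the grain $x$ hits some $y_k$ at time $\tau(x)$ for $\tau_k$. The pair $(x,y_k)$ is a descending chain below $\sigma$, so by (ii) some grain $y$ equals $y_k$ for infinitely many $k$. The first visit of $g_y$ to $g_x(\tau(x))$ occurs by time $\tau(x)\wedge\tau_k(y)$ for all these $k$, hence by time $\tau(x)\wedge\tau(y)$. This is the hitting property.

\paragraph{Temperedness.}
Let $\cA_0$ be a measurable set of full probability on which the assumptions hold. On $\cA_0$, the lifetime function is a limit of measurable functions. Define
\[
\cA=\{\oS:\ \oS-u\in\cA_0\text{ for Lebesgue almost every }u\in\R^2\}.
\]
By Fubini's theorem and stationarity, $\cA$ is measurable and has full probability, and it is translation invariant. Each $\oS\in\cA$ is a translate of an element of $\cA_0$, so it has a unique lifetime function. This function is measurable on $\cA$ because
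\[
\tau(x;\oS)=\int_{[0,1]^2}\tau(x-u;\oS-u)\,du . \qquad\qed
\]

\begin{thebibliography}{99}

\bibitem{CDG} D.~Coupier, D.~Dereudre and J.-B.~Gou\'er\'e. Absence of percolation for infinite Poissonian systems of stopped paths. arXiv:2409.15824, 2024.

\bibitem{CDLS1} D.~Coupier, D.~Dereudre and S.~Le Stum. Absence of percolation for Poisson outdegree-one graphs. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 56 (2020), 1179--1202.

\bibitem{CDLS2} D.~Coupier, D.~Dereudre and S.~Le Stum. Existence and percolation results for stopped germ-grain models with unbounded velocities. \emph{Stochastic Process. Appl.} 142 (2021), 549--579.

\bibitem{DEL} D.~J.~Daley, S.~Ebert and G.~Last. Two lilypond systems of finite line-segments. arXiv:1406.0096, 2014.

\bibitem{DL} D.~J.~Daley and G.~Last. Descending chains, the lilypond model, and mutual-nearest-neighbour matching. \emph{Adv. in Appl. Probab.} 37 (2005), 604--628.

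\bibitem{G08} J.-B.~Gou\'er\'e. Subcritical regimes in the Poisson Boolean model of continuum percolation. \emph{Ann. Probab.} 36 (2008), 1209--1220.

\bibitem{G09} J.-B.~Gou\'er\'e. Subcritical regimes in some models of continuum percolation. \emph{Ann. Appl. Probab.} 19 (2009), 1292--1318.

\bibitem{HM} O.~H\"aggstr\"om and R.~Meester. Nearest neighbor and hard sphere models in continuum percolation. \emph{Random Structures Algorithms} 9 (1996), 295--315.

\bibitem{Hirsch} C.~Hirsch. On the absence of percolation in a line-segment based lilypond model. arXiv:1301.7279, 2013.

\bibitem{JS} J.~Jacod and A.~N.~Shiryaev. \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer, 2003.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{NW} \c{S}.~Nacu and W.~Werner. Random soups, carpets and fractal dimensions. \emph{J. London Math. Soc.} 83 (2011), 789--809.

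\bibitem{TU} A.~Teixeira and D.~Ungaretti. Ellipses percolation. \emph{J. Stat. Phys.} 168 (2017), 369--393.

\end{thebibliography}

\end{document}
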